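\documentclass[oneside,12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calD}{\mathcal D}
\newcommand{\C}{\mathbf C}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SigmaL}{\Sigma\mathrm{L}}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Explicit Smooth Coverings of Unicellular Regular Dessins}
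\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chen, Fan, Li and Zhu on face-quasiprimitive smooth coverings of unicellular regular dessins. Each of the three families in the theorem is obtained from one explicit element, with no machine computation. In the almost simple case, an involution is chosen whose product with the Frobenius map fixes three points of the projective line. This shows that $\SigmaL(2,2^\ell)$ is a smooth covering of $\ZZ_\ell$ for every integer $\ell\ge5$, which those authors proved for prime $\ell$ and left open in general.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{dessin} is a map on a closed oriented surface whose vertices are properly colored black and white. It is \emph{regular} if its group of color- and orientation-preserving automorphisms is transitive on the edges, and \emph{unicellular} if it has just one face. All groups below are finite, unless they are called triangle groups.

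\subsection{Smooth coverings}

We use the standard description of regular dessins by generating pairs, see \cite[Chapter 2]{JW}. A group $G=\gen{b,w}$ determines a regular dessin $\calD=\calD(G,b,w)$ with $\Aut\calD=G$, and all regular dessins arise in this way. The valencies are $|b|$ and $|w|$, the face length is $2|bw|$, and $G$ acts on the faces as on the cosets of $\gen{bw}$. For $N\lhd G$, the quotient dessin is $\calD_N=\calD(G/N,bN,wN)$, whose faces are the $N$-orbits on the faces of $\calD$.

\begin{definition}[\cite{CFLZ}]
The dessin $\calD$ is a \emph{smooth covering} of $\calD_N$ if $b$, $w$ and $bw$ keep their orders in $G/N$. If $G$ has a generating pair with this property, then $G$ is a \emph{smooth covering} of $G/N$.
\end{definition}

\subsection{Face-quasiprimitive coverings}

A regular dessin with group $G\ne1$ is \emph{face-quasiprimitive} if $G$ is faithful on the faces and every nontrivial normal subgroup is transitive on them. Three of Praeger's types of quasiprimitive groups \cite{Praeger} are relevant here. With $N=\soc(G)$, the type is
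\begin{itemize}
\item $\HA$ if $N$ is abelian;
\item $\TW$ if $N$ is nonabelian, non-simple and regular;
\item $\AS$ if $N$ is nonabelian simple and $\C_G(N)=1$.
\end{itemize}

The following is the main theorem of Chen, Fan, Li and Zhu \cite[Theorem 1.7]{CFLZ}, with their hypothesis that $\ell$ is prime removed from part~(iii).

\begin{theorem}\label{main}
Suppose that a face-quasiprimitive regular dessin $\calD$ is a smooth covering of $\calD_N$, where $G=\Aut\calD$ and $N=\soc(G)$. Then $\calD_N$ is unicellular, $G/N\cong\ZZ_\ell$ for some $\ell$, and $G=N{:}\ZZ_\ell$ has type $\HA$, $\TW$ or $\AS$.

Conversely, each of the following groups is a smooth covering of $\ZZ_\ell$, and the covering is realized by a face-quasiprimitive dessin:
\begin{enumerate}[{\rm(i)}]
\item a group $N{:}\ZZ_\ell$ of type $\HA$ with socle $N$, for $\ell\ge3$;
\item $T\wr\ZZ_\ell$, for $T$ nonabelian simple and $\ell\ge5$;
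\item $\SigmaL(2,2^\ell)=\SL(2,2^\ell){:}\ZZ_\ell$, for $\ell\ge5$.
\end{enumerate}
\end{theorem}

Apart from elementary facts, the proof uses two classical results. Part~(ii) uses the 2-generation of simple groups, and part~(iii) uses Dickson's list of the subgroups of $\SL(2,2^\ell)$. Both are also used in \cite{CFLZ}.

\medskip
\noindent{\bf Remarks on Theorem~\ref{main}:}
\begin{enumerate}[{\rm(a)}]
\item The main simplification is in part~(iii). The proof in \cite[Section 5.3]{CFLZ} counts the maximal subgroups normalized by a field automorphism and estimates the number of non-generating elements. It then applies the pigeonhole principle to sets of commutators for primes $\ell\ge11$, and Magma for $\ell=5,7$. Here, for prime $\ell$, all of this is replaced by the factorization of one cubic and the computation of one trace. One cross-ratio then deals with composite $\ell$, which settles the case left open before \cite[Problem 1.8]{CFLZ}.

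\item Our generators for part~(iii) come from an orientably-regular map of type $\{\ell,\ell\}$, by way of a classical index $2$ inclusion of triangle groups, see \cite{Singerman}. For prime $\ell$, Feng, Pavl\'ikov\'a, \v Sir\'a\v n, Wang and Zhou \cite{FPSWZ} enumerate by type the orientably-regular maps with this group, using its character table and M\"obius function. We do not need their results.

\item Part~(ii) is stated in \cite{CFLZ} for all $\ell\ge5$, but the construction in \cite[Section 5.2]{CFLZ} assumes that $\ell$ is odd. We keep the idea of that construction, namely to lift the pair $(g^2,g^{-1})$ by a tuple with few nontrivial entries, and choose a tuple which works for both parities.

\item The first assertion is proved as in \cite{CFLZ}, except that the O'Nan--Scott--Praeger theorem is not needed. Part~(i) is included for completeness; its dessins are those of \cite[Section 5.1]{CFLZ}, and are duals of the generalised Paley dessins of Jones and Ma\v caj \cite{JM}.
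\end{enumerate}

Section~\ref{sec:socle} proves the first assertion of the theorem and reduces the converse to the choice of one element. Section~\ref{sec:cons} gives this element for each of the three families.

\section{Regular socles and generating pairs}\label{sec:socle}

The first assertion holds because smoothness makes the socle regular.

\begin{lemma}\label{types}
Let $\calD=\calD(G,b,w)$ be face-quasiprimitive and a smooth covering of $\calD_N$, where $N=\soc(G)$. Then $\calD_N$ is unicellular, and $G=N{:}\gen{bw}$ has type $\HA$, $\TW$ or $\AS$.
\end{lemma}

\begin{proof}
As $N$ is transitive on the faces, $\calD_N$ has one face and $G=N\gen{bw}$. Smoothness gives $N\cap\gen{bw}=1$, so $N$ is regular. Every minimal normal subgroup of $G$ is a transitive subgroup of $N$, and hence equals $N$. If $N$ is nonabelian simple, then the normal subgroup $\C_G(N)$ does not contain $N$, so it is trivial and the type is $\AS$. Otherwise the type is $\HA$ or $\TW$ by definition.
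\end{proof}

From now on,
\[G=N{:}\gen g,\qquad |g|=\ell,\qquad m=|g^2|=\ell/\gcd(2,\ell),\]
and $N$ is the unique minimal normal subgroup of $G$. All groups in parts (i)--(iii) of Theorem~\ref{main} have this form.

\begin{lemma}\label{criterion}
Suppose that $h\in Ng$ satisfies
\begin{equation}\label{cond}
h^\ell=(gh)^m=1\quad\text{and}\quad G=\gen{g,h}.
\end{equation}
Then $\calD=\calD(G,gh,h^{-1})$ is face-quasiprimitive and a smooth covering of $\calD_N$.
\end{lemma}

\begin{proof}
The elements $b=gh$ and $w=h^{-1}$ generate $G$, and $bw=g$. The images of $b,w,bw$ in $G/N$ have orders $m,\ell,\ell$, and by \eqref{cond} so do the elements themselves. Each nontrivial normal subgroup contains $N$, so it is transitive on the cosets of $\gen g$ and does not lie in $\gen g$. Thus the action on the faces is quasiprimitive and faithful.
\end{proof}

\section{Coverings of the three types}\label{sec:cons}

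\subsection{The affine case}

Let $G$ be of type $\HA$, so that $N$ is abelian and $\C_G(N)=N$.

\begin{proposition}\label{HA}
If $\ell\ge3$ and $1\ne x\in N$, then $h=xg$ satisfies \eqref{cond}.
\end{proposition}

\begin{proof}
Let $k\in\{1,2\}$. Since $g^k\ne1$, the normal subgroup $\C_N(g^k)$ of $G$ is proper in $N$, and so is trivial. For $y\in Ng^k$, the element $y^{|g^k|}$ lies in $N$ and commutes with $y$, hence with $g^k$, so it equals $1$. This gives $h^\ell=(gh)^m=1$. Finally, $\gen{g,h}\cap N$ is normal in $G$ and contains $x$, so it is $N$.
\end{proof}

\subsection{Wreath products}

Let $G=T\wr\ZZ_\ell$ with $T$ nonabelian simple and $\ell\ge5$. Index the coordinates of $N=T^\ell$ by $\ZZ_\ell$, so that $(gyg^{-1})_i=y_{i+1}$ for $y\in N$.

Every finite simple group is generated by two elements \cite{Steinberg,AG}. Write $T=\gen{s,t}$. As $T$ is not dihedral, we may assume that $t^2\ne1$.

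\begin{construction}\label{cons-TW}
Let $h=xg$, where
\[x=(x_0,\dots,x_{\ell-1})=(s,\ t,\ t,\ t^{-1},\ (st)^{-1},\ 1,\dots,1).\]
\end{construction}

The repeated entry $t$ is the only place where two neighboring entries are equal and nontrivial:
\begin{equation}\label{repeat}
x_k=x_{k+1}\ne1\iff k=1\quad\text{in }\ZZ_\ell.
\end{equation}
Indeed, $t\ne t^{-1}$, and each of the equalities $s=t$, $t^{-1}=(st)^{-1}$ and $(st)^{-1}=s$ would make $T$ cyclic.

\begin{proposition}\label{TW}
The element $h$ of Construction~$\ref{cons-TW}$ satisfies \eqref{cond}.
\end{proposition}

\begin{proof}
We have
\[x_0x_1x_2x_3x_4=1,\qquad x_0x_2x_4=1,\qquad x_1x_3=1,\]
and a product equal to $1$ remains so when its factors are permuted cyclically. The $i$th coordinate of $h^\ell$ is $x_ix_{i+1}\cdots x_{i+\ell-1}$, so $h^\ell=1$. Next, $gh$ is conjugate to $xg^2$, and the $i$th coordinate of $(xg^2)^m$ is $x_ix_{i+2}\cdots x_{i+2(m-1)}$. Up to cyclic permutation and trivial factors, this is $x_0x_2x_4$ or $x_1x_3$ for even $\ell$, and $(x_0x_2x_4)(x_1x_3)$ for odd $\ell$. Hence $(gh)^m=1$.

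Let $M=\gen{g,h}\cap N$, which contains every $g^kxg^{-k}$. Each coordinate projection $\pi_i\colon M\to T$ is onto, since its image contains $s$ and $t$. Let $K_i=\ker\pi_i$. If $K_i=K_0$, then $\pi_i=\theta\pi_0$ for some $\theta\in\Aut(T)$, so $x_{i+k}=\theta(x_k)$ for all $k$. Then $x_{i+1}=x_{i+2}\ne1$, and $i=0$ by \eqref{repeat}.

We finish with a standard argument for a lemma of Hall \cite{Hall}. For $i\ne0$, the subgroups $K_i$ and $K_0$ are distinct and have the same order. So $\pi_0(K_i)$ is a nontrivial normal subgroup of $T$, and equals $T$. As $T$ is perfect, $\pi_0$ maps the iterated commutator $[K_1,K_2,\dots,K_{\ell-1}]$ onto $T$, while all other projections kill it. Thus $M$ contains the factor of $N$ with index $0$. Conjugating by powers of $g$ gives $M=N$, and so $\gen{g,h}=G$.
\end{proof}

\subsection{Semilinear groups}

Let $q=2^\ell$ with $\ell\ge5$. We regard $N=\SL(2,q)\cong\PGL(2,q)$ as the group of M\"obius transformations of $\FF_q\cup\{\infty\}$, composed from right to left. Let $g\colon z\mapsto z^2$, so that $G=N{:}\gen g=\SigmaL(2,q)$.

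Only the identity of $N$ fixes three points. Therefore an element of $G$ which fixes three points has order dividing $\ell$, since its $\ell$th power lies in $N$. We shall apply this to $ag$ for a suitable involution $a\in N$.

\begin{construction}\label{cons-AS}
Choose $\beta$ with $\FF_2(\beta)=\FF_q$. If $\ell$ is composite, require also that
\[J(\beta)=\frac{(\beta^2+\beta+1)^3}{(\beta^2+\beta)^2}\]
lies in no proper subfield of $\FF_q$. Put
\[\alpha=\frac{\beta^4+\beta^3+\beta^2+\beta+1}{\beta^2+\beta},\qquad
a\colon z\mapsto\frac{\alpha z+\beta}{z+\alpha},\qquad h=aga.\]
\end{construction}

For prime $\ell$, any $\beta\notin\FF_2$ will do. For composite $\ell$, let $n$ be the number of elements lying in proper subfields of $\FF_q$. The function $J$ takes each value at most $6$ times on $\FF_q\setminus\FF_2$, and $J(\beta)\in\FF_2(\beta)$, so at most $6n+2$ elements $\beta$ are unsuitable. If $\ell=6$, then $n=10$ and $6n+2<64$. If $\ell\ge8$, then $n\le2\sqrt q-2$ and $6n+2<12\sqrt q<q$. Hence $\beta$ always exists.

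Note that $\beta$ is not a root of any nonzero polynomial of degree at most $4$ over $\FF_2$.

\begin{lemma}\label{orders}
The map $a$ is an involution in $N$, and $(ag)^\ell=1$.
\end{lemma}

\begin{proof}
Let
\[z_1=\frac1{\beta+1},\qquad z_2=\frac{\beta+1}{\beta},\qquad z_3=\beta^2.\]
These are distinct, since an equality between two of them gives an equation of degree $2$ or $3$ for $\beta$. We have $z_1z_2z_3=\beta$ and
\begin{align*}
(\beta^2+\beta)(z_1+z_2+z_3)&=\beta+(\beta+1)^2+\beta^3(\beta+1),\\
(\beta^2+\beta)(z_1z_2+z_1z_3+z_2z_3)&=(\beta+1)+\beta^3+\beta^2(\beta+1)^2.
\end{align*}
Both right-hand sides equal $\beta^4+\beta^3+\beta^2+\beta+1$. Thus
\[f(X):=X^3+\alpha X^2+\alpha X+\beta=(X+z_1)(X+z_2)(X+z_3).\]
The matrix $A=\left(\begin{smallmatrix}\alpha&\beta\\1&\alpha\end{smallmatrix}\right)$ of $a$ has determinant
\[\alpha^2+\beta=f(\alpha)=(z_2+z_3)(z_1+z_3)(z_1+z_2)\ne0.\]
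Since $A^2$ is scalar and $A$ is not, $a$ is an involution in $N$. The equation $a(z^2)=z$ reads $\alpha z^2+\beta=z(z^2+\alpha)$, that is, $f(z)=0$. So $ag$ fixes $z_1,z_2,z_3$, and $(ag)^\ell=1$.
\end{proof}

By Dickson's theorem (\cite[Chapter XII]{Dickson}, see also \cite[Table 8.1]{BHR}), every proper subgroup of $N$ is contained in one of the following:
\begin{enumerate}[{\rm(I)}]
\item the stabilizer of a point of $\FF_q\cup\{\infty\}$;
\item a dihedral group of order $2(q-1)$ or $2(q+1)$;
\item an $N$-conjugate of $\SL(2,r)$, where $\FF_r$ is a subfield with $2<r<q$.
\end{enumerate}
Case (III) does not occur for prime $\ell$.

\begin{lemma}\label{generation}
The involutions $a_i=g^iag^{-i}$, $i\in\ZZ_\ell$, generate $N$.
\end{lemma}

\begin{proof}
Let $M$ be the group they generate. The matrix $A_i$ of $a_i$ is obtained by raising the entries of $A$ to the power $2^i$.

In a group of type (I) or (II), a product of three involutions has order at most $2$. In (I), this is because the involutions commute. In (II), they form the nontrivial coset of a subgroup of index $2$, as $q\pm1$ is odd. Moreover, a matrix $B$ with $B^2$ scalar has trace $0$, since $\Tr(B)^2=\Tr(B^2)=0$ in characteristic $2$. On the other hand,
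\begin{align*}
\Tr(A_0A_1A_2)&=\alpha^4(\beta^2+\beta)+\alpha\beta^2+\alpha^2\beta+(\alpha^2+\alpha)\beta^4\\
&=\beta(\beta+1)\,\alpha(\alpha+1)(\alpha+\beta)(\alpha+\beta+1).
\end{align*}
This is nonzero: if $\alpha\in\{0,1,\beta,\beta+1\}$, then the definition of $\alpha$ gives an equation of degree $4$ for $\beta$ over $\FF_2$. So $M$ lies in no group of type (I) or (II). For prime $\ell$, the proof is complete.

Suppose that $M\le y\,\SL(2,r)\,y^{-1}$ as in (III), with $y\in N$. Then $M$ preserves the set $\Lambda=y(\FF_r\cup\{\infty\})$ of odd size, so each $a_i$ fixes a point of $\Lambda$. The only fixed point of $a_i$ is the square root of $\beta^{2^i}$. Hence $\Lambda$ contains the four distinct points $\beta,\beta^2,\beta^4,\beta^8$. As $y$ preserves cross-ratios, $\FF_r$ contains
\[\frac{(\beta+\beta^4)(\beta^2+\beta^8)}{(\beta+\beta^2)(\beta^4+\beta^8)}
=\frac{(\beta^4+\beta)^3}{(\beta^2+\beta)^5}=J(\beta),\]
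contrary to the choice of $\beta$. Therefore $M=N$.
\end{proof}

\begin{proposition}\label{AS}
The element $h$ of Construction~$\ref{cons-AS}$ lies in $Ng$ and satisfies \eqref{cond}.
\end{proposition}

\begin{proof}
As $h$ is the conjugate of $g$ by $a\in N$, we have $h\in Ng$ and $h^\ell=1$. Also $gh=(ga)^2$, the element $ga$ is conjugate to $ag$, and $\ell$ divides $2m$. So $(gh)^m=1$ by Lemma~\ref{orders}.

Conjugation by $a$ interchanges $g$ and $h$. Hence $\gen{g,h}$ is normal in $\gen{g,a}$, which is $G$ by Lemma~\ref{generation}. It therefore contains $N$ as well as $g$, and equals $G$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem~\ref{main}:}
The first assertion is Lemma~\ref{types}. Parts (i), (ii) and (iii) follow by applying Lemma~\ref{criterion} to the elements $h$ of Propositions~\ref{HA}, \ref{TW} and \ref{AS}, respectively. \qed

\begin{remark}
The bound $\ell\ge5$ in parts (ii) and (iii) is sharp. For $\ell\le4$, a generating pair of $\ZZ_\ell$ and its product have orders $(1,\ell,\ell)$, $(3,3,3)$ or $(2,4,4)$, up to permutation. The corresponding triangle groups are soluble, and hence so is every smooth covering of $\ZZ_\ell$.
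\end{remark}

\end{document}
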